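\documentclass{amsart}
\usepackage{fullpage,amssymb}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}

\title[Plancherel-Rotach asymptotics without contour deformation]
{Plancherel-Rotach asymptotics for nonanalytic varying weights
without contour deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of McLaughlin and Miller on polynomials
orthogonal with respect to $e^{-NV(x)}$, where $V$ has a Lipschitz second
derivative. We read the Riemann-Hilbert jump condition as a real-linear
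constraint, so that local solutions can be added with a partition of unity.
One Cauchy integral compares the sum with the exact solution. No contour is
deformed and no auxiliary problem is solved. The error in the leading
coefficients and in the bulk improves from $n^{-1/3}\log n$ to $n^{-1}$.
Bulk and edge universality follow, with rates, for any finite number of
support intervals.
\end{abstract}

\maketitle

\section{Introduction}
Let $V:\R\to\R$ be an external field with $V(x)/\log|x|\to+\infty$ as
$|x|\to\infty$, and let $p_j(z)=\kappa_jz^j+\cdots$, with $\kappa_j>0$, be the
polynomials defined by
\[
\int_\R p_j(x)p_l(x)e^{-NV(x)}\,dx=\delta_{jl}.
\]
The problem of Plancherel-Rotach asymptotics, named after the Hermite case
\cite{PR}, is to describe $p_n(z)$ and $p_{n-1}(z)$ for complex $z$ as
$n\to\infty$ with $c:=N/n$ fixed. (The Appendix allows $N/n$ merely to
converge.) We put $Q:=cV$, so that the weight is $e^{-nQ}$.

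The Riemann-Hilbert characterization of Fokas, Its and Kitaev \cite{FIK} led to
a solution for quartic $V$ in \cite{BI} and, by the method of Deift and Zhou
\cite{DZ}, for analytic $V$ in \cite{DKMVZ}. McLaughlin and Miller \cite{MM},
building on their work on the circle \cite{MM0}, assumed only that $V''$ is
Lipschitz. Their proof extends two phase functions off the axis and opens
lenses to reach a hybrid Riemann-Hilbert-$\dbar$ problem. It solves the
Riemann-Hilbert part by local parametrices and small-norm theory in H\"older
spaces, and then the $\dbar$ part by a Neumann series. Variants of this scheme
were later applied to fixed nonanalytic weights \cite{BY,Y,T}. The Szeg\H{o}
theory of varying weights (see \cite{DY}) admits rougher data but does not
describe the transition at the endpoints. We know of no other proof of the
theorem of \cite{MM}.

Our purpose is to prove that theorem, under the same hypotheses, with one
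extension and one integral estimate in place of the steps just listed.
Sections~\ref{sec:real}--\ref{sec:dbar} establish a single uniform formula.
Sections~\ref{sec:asymp} and~\ref{sec:deriv} rewrite it in the forms given in
\cite{MM}.

\subsection{Application to random matrices}
Take $c=1$ and give the $n\times n$ Hermitian matrices a density proportional
to $e^{-n\operatorname{Tr}V}$. The correlation functions of the eigenvalues are
then determinants built from the kernel
\[
K_n(x,x'):=e^{-n(V(x)+V(x'))/2}\sum_{j<n}p_j(x)p_j(x').
\]
Universality means that $K_n$, suitably rescaled, tends to the sine kernel in
the bulk and to the Airy kernel at the edge. For nonanalytic $V$ the first limit
was also obtained by other methods in \cite{PS,LL}. We recover both limits in
Theorem~\ref{thm:univ}.

\subsection{Essence of the method}
The jump condition satisfied by the exact solution $\mb B$ says that a certain
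matrix is real on the real axis. This constraint is linear. Local solutions can
therefore be added with a partition of unity, and need not be matched across
contours.

Local solutions are easy to find. Near an endpoint of the support the phase is
$\frac43\xi^{3/2}$ for a monotone function $\xi$, the Langer variable. Airy
functions of $n^{2/3}\xi$ satisfy the constraint exactly, on both sides of the
endpoint and well into the bulk. Extending $\xi$ off the axis and adding the
pieces gives an explicit matrix $\mb D$. Its only defect is that it is not quite
analytic:
\[
|(\dbar\mb D)\mb D^{-1}|\le\frac{C}{n\,(d+n^{-2/3})\sqrt{\im z}},
\]
where $d$ is the distance to the nearest endpoint. Since $\mb B$ is known to
exist, it only remains to apply the Cauchy-Pompeiu formula to
$\mb B\mb D^{-1}$.

Several ingredients are borrowed. The idea of giving up analyticity and
estimating a $\dbar$ error, and the use of finite differences to extend a
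function, are from \cite{MM0,MM}; such extensions are treated in general in
\cite{Dyn}. The Airy and outer matrices are those of \cite{DKMVZ}. Using one
Airy approximation far from the turning point goes back to Langer \cite{La}, and
was done in the Riemann-Hilbert setting for polynomial fields by Wang and Wong
\cite{WW}. Correcting a cut-off through a $\dbar$ equation is a standard device;
see \cite{He} for planar orthogonal polynomials. What we add is the linear
gluing and the estimate displayed above.

\subsection{The equilibrium measure and associated quantities}
Let $\mu$ be the probability measure on $\R$ that minimizes
$\iint\log|s-s'|^{-1}d\mu(s)\,d\mu(s')+\int Q\,d\mu$. It has compact support
\cite{ST}. For $\im z\ge0$ and real $x$, put
\[
g(z):=\int\log(z-s)\,d\mu(s),\qquad
\Phi(x):=Q(x)+\ell-2g(x)=\phi(x)-i\theta(x).
\]
Here $\theta(x)=2\pi\mu([x,\infty))$, and the real constant $\ell$ is fixed by
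the variational conditions: $\phi=0$ on the support and $\phi\ge0$ elsewhere.
These conditions characterize $\mu$.

\subsection{Assumptions on the external field}
We make the assumptions of \cite{MM}.
\setcounter{condition}{-1}
\begin{condition}
$V$ is twice differentiable and $V''$ is locally Lipschitz.
\end{condition}
\begin{condition}
The support of $\mu$ is a union of $G+1$ disjoint intervals
$[\alpha_j,\beta_j]$, where $G<\infty$.
\end{condition}
\noindent The measure $\mu$ then has a continuous density $\psi$; see
\cite{DKM}, or \eqref{eq:h} below.
\begin{condition}
We have $\psi>0$ in the interior of the support and $\phi>0$ off the support. At
each endpoint $x_0$, the limit of $\frac34\phi(x)|x-x_0|^{-3/2}$ from outside
the support is positive.
\end{condition}
\begin{condition}
$G=0$, so that the support is one interval $[\alpha,\beta]$.
\end{condition}
\noindent We write $\lambda$ for the limit in Condition~2 at the rightmost
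endpoint $\beta$. In the notation of \cite{MM},
$\lambda=-\frac34h_\beta'(\beta)$.

\subsection{Statement of results}
By conjugation it suffices to consider $z=x+iy$ with $y\ge0$. By the reflection
$x\mapsto-x$ it suffices to treat the endpoint $\beta$. Set
\[
\mb p(z):=\begin{pmatrix}e^{-n\ell/2}p_n(z)/\kappa_n\\
2\pi e^{n\ell/2}\kappa_{n-1}p_{n-1}(z)\end{pmatrix},\qquad
\mb b(z):=e^{n(\ell/2-g(z))}\mb p(z),\qquad
\Delta_n:=n^{-1/3}\log n.
\]
The bulk formulae involve
\[
a(z):=\frac{\sqrt{\beta-\alpha}}{(z-\alpha)^{1/4}(\beta-z)^{1/4}},\qquad
\varphi(z):=\arcsin\frac{2z-\alpha-\beta}{\beta-\alpha}.
\]
The edge formulae involve $t:=(\lambda n)^{2/3}(z-\beta)$,
$\omega(z):=(\lambda n)^{1/6}(z-\alpha)^{1/4}$, and
\[
f_\pm(t):=\tfrac12(\Ai(t)\pm i\Bi(t))=e^{\pm i\pi/3}\Ai(e^{\mp2\pi i/3}t),\qquad
\mb v[f]:=\sqrt\pi\begin{pmatrix}\omega f(t)-\omega^{-1}f'(t)\\
\omega f(t)+\omega^{-1}f'(t)\end{pmatrix}.
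\]
Let $\Omega$ be the trapezoid $0\le y\le\min(\delta,x-\alpha,\beta-x)$. By an
\emph{extension of $\theta$} we mean a continuous function $\Theta$ on $\Omega$,
of class $C^1$ inside and equal to $\theta$ on the axis, such that for some
$C,k>0$
\begin{equation}\label{eq:ext}
|\dbar\Theta|\le Cyd^{1/2},\qquad \im\Theta\le-ky^{3/2},\qquad
\Theta=\tfrac43\lambda(\beta-z)^{3/2}+\cO(d^{5/2})\ \text{ near }\beta,
\end{equation}
with the analogous expansion of $2\pi-\Theta$ near $\alpha$. Every function
allowed in \cite[Lemma~1]{MM} is of this kind.

\begin{theorem}\label{thm:main}
Assume Conditions 0--3. Fix a sufficiently small $\delta>0$ and any extension
$\Theta$ of $\theta$. The following hold as $n\to\infty$, uniformly in the
regions stated.
\begin{itemize}
\item[1.] The leading coefficients satisfy
\[
\kappa_{n-1}^2=\frac{\beta-\alpha}{8\pi}e^{-n\ell}(1+\cO(n^{-1})),\qquad
\kappa_n^2=\frac{2}{\pi(\beta-\alpha)}e^{-n\ell}(1+\cO(n^{-1})).
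\]
\item[2.] For $\alpha+\delta\le x\le\beta-\delta$ and $0\le y\le\delta$,
\begin{equation}\label{eq:bulk}
\mb b=(\I+\cO(\Delta_n))\,e^{-in\Theta/2}a(z)
\begin{pmatrix}\cos\frac12(n\Theta-\varphi(z))\\
\sin\frac12(n\Theta+\varphi(z))\end{pmatrix}.
\end{equation}
With $\theta(x)+iy\theta'(x)$ in place of $\Theta$, the error is $\cO(n^{-1})$.
At distance at least $\delta$ from $[\alpha,\beta]$ we have
$\mb b=(\I+\cO(n^{-1}))\frac12a\,(e^{-i\varphi/2},-ie^{i\varphi/2})^{\mathsf T}$.
\item[3.] For $|x-\beta|\le\delta$ and $0\le y\le\delta$,
\begin{align}
\mb b&=(\I+\cO(n^{-1/3}))\,e^{\frac23t^{3/2}}\mb v[\Ai],
&&0\le\arg t\le\tfrac{3\pi}4,\label{eq:edge1}\\
\mb b&=(\I+\cO(\Delta_n))\bigl(e^{\frac23t^{3/2}}\mb v[f_-]
+e^{-\frac23t^{3/2}-in\Theta}\mb v[f_+]\bigr),
&&\tfrac{3\pi}4\le\arg t\le\pi.\label{eq:edge2}
\end{align}
\item[4.] For real $x_0$ let $Q_{x_0}(z):=Q(x_0)+Q'(x_0)(z-x_0)$ and
$\mb u_{x_0}:=e^{-nQ_{x_0}/2}\mb p$. For $\alpha+\delta\le x\le\beta-\delta$ and
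bounded complex $s$ and $t$,
\begin{align}
\mb u_x(x+s/n)&=a(x)\begin{pmatrix}
\cos\frac12(n\theta(x)+\theta'(x)s-\varphi(x))\\
\sin\frac12(n\theta(x)+\theta'(x)s+\varphi(x))\end{pmatrix}+\cO(n^{-1}),
\label{eq:loc1}\\
\mb u_\beta(\beta+(\lambda n)^{-2/3}t)&=
\sqrt\pi\,\omega(\beta)\Ai(t)\begin{pmatrix}1\\1\end{pmatrix}+\cO(n^{-1/6}).
\label{eq:loc2}
\end{align}
Derivatives are obtained by differentiating the leading terms. For the same $x$,
and for $z=\beta+(\lambda n)^{-2/3}t$,
\begin{align}
\mb p'(x)&=\frac{d}{dx}\left[e^{nQ(x)/2}a(x)\begin{pmatrix}
\cos\frac12(n\theta(x)-\varphi(x))\\ \sin\frac12(n\theta(x)+\varphi(x))
\end{pmatrix}\right]+\cO(e^{nQ(x)/2}),\label{eq:der1}\\
\frac{d}{dt}\mb p(z)&=\frac{d}{dt}\Bigl[e^{nQ_\beta(z)/2}\sqrt\pi\,
\omega(\beta)\Ai(t)\Bigr]\begin{pmatrix}1\\1\end{pmatrix}
+\cO(n^{1/6}e^{nQ_\beta(z)/2}).\label{eq:der2}
\end{align}
\end{itemize}
\end{theorem}

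This is \cite[Theorem~1]{MM}, in whose notation
$\mb p=(e^{-n\ell/2}A_{11},\,ie^{n\ell/2}A_{21})^{\mathsf T}$. Each error bound
is at least as strong as the corresponding one there. The versions of
\eqref{eq:loc1}--\eqref{eq:loc2} that are written there with the factor $e^{ng}$
follow from \eqref{eq:gloc} below. We have corrected two misprints in the arXiv
text, namely the formula for $\lambda$ and the sign of $\varphi$ in $A_{21}$ on
the axis. For $V=x^2$, Stirling's formula shows that the error in part~1 is
sharp.

\begin{theorem}\label{thm:univ}
Assume Conditions 0--2 with $c=1$. For $x$ in the interior of the support and
bounded real $u,v$,
\begin{align*}
\frac1{n\psi(x)}K_n\Bigl(x+\frac u{n\psi(x)},x+\frac v{n\psi(x)}\Bigr)
&=\frac{\sin\pi(u-v)}{\pi(u-v)}+\cO(n^{-1}),\\
\frac1{(\lambda n)^{2/3}}K_n\Bigl(\beta+\frac u{(\lambda n)^{2/3}},
\beta+\frac v{(\lambda n)^{2/3}}\Bigr)
&=\frac{\Ai(u)\Ai'(v)-\Ai'(u)\Ai(v)}{u-v}+\cO(n^{-1/3}).
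\end{align*}
\end{theorem}
\noindent Condition~3 is in force until the Appendix.

\subsection{Notation}
We write $\dbar=\frac12(\partial_x+i\partial_y)$,
$\sigma_3=\operatorname{diag}(1,-1)$ and $\mb e_1=(1,0)^{\mathsf T}$. Powers are
principal, and values on $\R$ are limits from the upper half-plane $\C_+$.
The symbol $|\cdot|$ also denotes the Euclidean and operator norms. Positive
constants $C$ and $k$ do not depend on $n$ or $z$, and $A\asymp B$ means
$kA\le B\le CA$. Finally,
\[
m:=\tfrac12(\alpha+\beta),\qquad d:=\min(|z-\alpha|,|z-\beta|),\qquad
d_n:=d+n^{-2/3}.
\]

\section{Orthogonal Polynomials and a Reality Condition}\label{sec:real}
Up to constant diagonal factors, the matrix of \cite{FIK} and its normalized
form are
\[
\mb Y(z):=\left(\mb p(z),\ \frac1{2\pi}\int_\R
\frac{\mb p(s)e^{-nQ(s)}}{z-s}\,ds\right),\qquad
\mb B(z):=\mb Y(z)e^{n(\ell/2-g(z))\sigma_3}.
\]
The matrix $\mb B$ is analytic in $\C_+$ and continuous up to $\R$, and its first
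column is $\mb b$. As $z\to\infty$ along the imaginary axis, orthogonality gives
\begin{equation}\label{eq:Binf}
\mb B\to\I,\qquad zB_{21}\to2\pi e^{n\ell}\kappa_{n-1}^2,\qquad
zB_{12}\to\frac{e^{-n\ell}}{2\pi\kappa_n^2}.
\end{equation}

Call a matrix function $\mb M$ \emph{admissible} at $x\in\R$ if
\[
\mb M(x)\,e^{-n\Phi(x)\sigma_3/2}\,\mb J\quad\text{is real},\qquad
\mb J:=\begin{pmatrix}1&i/2\\0&1\end{pmatrix}.
\]
We have $\mb Be^{-n\Phi\sigma_3/2}=\mb Ye^{-nQ\sigma_3/2}$. By Plemelj's formula,
the imaginary part of the second column of this matrix is $-\frac12$ times the
first column, which is real. So $\mb B$ is admissible everywhere. Two facts are
immediate from the definition:
\begin{itemize}
\item a real linear combination of admissible matrices is admissible;
\item if $\mb D$ is admissible and invertible, then $\mb B\mb D^{-1}$ is real.
\end{itemize}

Replacing $Q(x)$ by $Q(-x)$ replaces $\Phi(x)$ by
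$\overline{\Phi(-x)}-2\pi i$, and $\mb B$ by $\mb B^\vee$, where
\[
\mb M^\vee(z):=\sigma_3\overline{\mb M(-\bar z)}\sigma_3.
\]
This involution respects products and norms and fixes $\mb J$. It therefore
exchanges the admissible matrices of the two fields.

\section{The Langer Variable and its Extension}
\begin{lemma}\label{lem:xi}
For small $\epsilon>0$ there is a real function $\xi$ on
$[m-2\epsilon,\beta+3\epsilon]$ such that $\xi''$ is H\"older continuous with
exponent $\frac12$ and
\[
\Phi=\tfrac43\xi^{3/2},\qquad\xi'>0,\qquad\xi(\beta)=0,\qquad
\xi'(\beta)=\lambda^{2/3}.
\]
Here $\xi^{3/2}=-i|\xi|^{3/2}$ for $\xi<0$.
\end{lemma}
\begin{proof}
We first derive the classical formula for $\Phi'$. The energy is stationary when
$\mu$ is moved along the real or the imaginary part of the vector field
$s\mapsto(z-s)^{-1}$, for $z\notin\R$. This gives
$g'(z)^2=\int Q'(s)(z-s)^{-1}d\mu(s)$. Since $Q'$ is locally Lipschitz,
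$g'(z)^2-Q'(x)g'(z)$ is bounded for bounded $z$. Hence $g'$ is bounded, and $g$
is Lipschitz up to the axis.

Let $r(z):=(z-\alpha)^{1/2}(z-\beta)^{1/2}$. On the support, the boundary values
of $g'$ from the two sides add up to $Q'$ almost everywhere, and those of $r$ add
up to zero. The functions $g'/r$ and $1/r$ vanish at infinity and are
$\cO(d^{-1/2})$, so each is the Cauchy integral of its jump. Thus
\begin{equation}\label{eq:gprime}
Q'(x)-2g'(z)=\frac{r(z)}{\pi i}\int_\alpha^\beta
\frac{Q'(x)-Q'(s)}{s-z}\,\frac{ds}{r(s)}.
\end{equation}
Letting $y\downarrow0$, we obtain
\begin{equation}\label{eq:h}
\Phi'=rh,\qquad h(x):=\int\Lambda(x,s)\,d\nu(s),\qquad
\Lambda(x,s):=\frac{Q'(x)-Q'(s)}{x-s},
\end{equation}
where $d\nu=i\,ds/(\pi r(s))$ is the arcsine law on $[\alpha,\beta]$. In
particular $2\pi\psi=|r|h$ on the support.

Next we show that $h'$ is locally H\"older continuous with exponent $\frac12$.
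On bounded sets the function
$Q''(x)-\Lambda(x,s)=\int_0^1[Q''(x)-Q''(s+\tau(x-s))]\,d\tau$ is Lipschitz in
$x$ and is $\cO(|x-s|)$. Dividing it by $x-s$ gives $\partial_x\Lambda$. So
$\partial_x\Lambda$ is bounded, and
\[
|\partial_x\Lambda(x,s)-\partial_x\Lambda(x',s)|
\le C\min\Bigl(1,\frac{|x-x'|}{|x-s|}\Bigr).
\]
An interval of length $\rho$ has $\nu$-measure at most $C\rho^{1/2}$. Therefore
\[
|h'(x)-h'(x')|\le C\int_0^1\nu\{s:|x-s|<|x-x'|/\tau\}\,d\tau
\le C|x-x'|^{1/2}.
\]

Now put
\[
h_1(x):=(x-\alpha)^{1/2}h(x),\qquad
h_2(x):=\frac34\int_0^1\tau^{1/2}h_1(\beta+\tau(x-\beta))\,d\tau.
\]
Integrating \eqref{eq:h} from $\beta$ gives $\Phi=\frac43(x-\beta)^{3/2}h_2$, so
$h_2(\beta)=\lambda$ and $h_1(\beta)=2\lambda$. By Condition~2, $h_1$ and $h_2$
are positive on $[m-2\epsilon,\beta+3\epsilon]$ for small $\epsilon$, and both
have the regularity of $h$. Take $\xi:=(x-\beta)h_2^{2/3}$. Differentiating
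$\Phi=\frac43\xi^{3/2}$ gives $\xi'=\frac12h_1h_2^{-1/3}$, which proves the
remaining claims.
\end{proof}

On the rectangle $R_\beta:=[m-\epsilon,\beta+2\epsilon]\times[0,\epsilon]$ we
extend $\xi$ by
\[
\Xi(z):=2\xi(x)-\frac{1-i}2\,\xi(x+y)-\frac{1+i}2\,\xi(x-y),\qquad
\zeta:=n^{2/3}\Xi(z).
\]
\begin{lemma}\label{lem:Xi}
On $R_\beta$ we have
\begin{gather*}
\Xi=\xi(x)+iy\xi'(x)+\cO(y^2)=\lambda^{2/3}(z-\beta)+\cO(d^2),\\
\im\Xi\asymp y,\qquad|\Xi|\asymp d,\qquad|\dbar\Xi|\le Cy^{3/2}.
\end{gather*}
\end{lemma}
\begin{proof}
The first line is Taylor's formula. Next,
$\im\Xi=\frac12(\xi(x+y)-\xi(x-y))\asymp y$. So $\Xi$ vanishes only at $\beta$,
and $|\Xi|\asymp d$ follows from the first line. Finally,
$2\dbar\Xi=2\xi'(x)-\xi'(x+y)-\xi'(x-y)=\cO(y^{3/2})$ by Lemma~\ref{lem:xi}.
\end{proof}

\section{Construction of a Global Approximation to $\mb B(z)$}
\subsection{The Airy matrix}
Define
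\[
\mb U:=\begin{pmatrix}1&1\\-1&1\end{pmatrix},\qquad
\mb S(w):=2\sqrt\pi\,\mb U^{-1}w^{\sigma_3/4}
\begin{pmatrix}\Ai(w)&-if_+(w)\\ \Ai'(w)&-if_+'(w)\end{pmatrix}
e^{\frac23w^{3/2}\sigma_3},
\]
and let $\tilde{\mb S}$ be the same matrix with $f_-$ in place of $\Ai$. The
Wronskian of $\Ai$ and $\Bi$ is $1/\pi$, so both matrices have determinant $1$.
Since $\Ai=f_-+f_+$,
\begin{equation}\label{eq:split}
\mb S(w)=\tilde{\mb S}(w)\begin{pmatrix}1&0\\ie^{\frac43w^{3/2}}&1\end{pmatrix}.
\end{equation}
We also note that
\begin{equation}\label{eq:sign}
\re w^{3/2}=-|w|^{3/2}\sin\tfrac32(\pi-\arg w)\le-\tfrac12|w|^{1/2}\im w,
\qquad\tfrac\pi2\le\arg w\le\pi.
\end{equation}

\begin{lemma}\label{lem:airy}
Let $\im w\ge0$, and in \textup{(a)} and \textup{(b)} let $|w|\ge\frac12$.
\begin{itemize}
\item[(a)] $\mb S=\I+\cO(|w|^{-3/2})$ and $\mb S'=\cO(|w|^{-5/2})$ for
$\arg w\le\frac{7\pi}8$. The same holds for $\tilde{\mb S}$ when
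$\arg w\ge\frac\pi2$.
\item[(b)] $\mb S$ is within $\cO(|w|^{-3/2})$ of a bounded lower triangular
matrix with unit diagonal, and
$|\mb S-\I|\le C|w|^{-1/2}/\operatorname{dist}(w,(-\infty,0])$.
\item[(c)] $|\mb S'|\,|\mb S^{-1}|\le C|w|^{1/2}(1+|w|)^{-1}(\im w)^{-2}$ for all
$w\in\C_+$.
\end{itemize}
\end{lemma}
\begin{proof}
On closed subsectors of $|\arg w|<\pi$ we have \cite[\S9.7]{DLMF}
\[
2\sqrt\pi\,e^{\frac23w^{3/2}}\bigl(w^{1/4}\Ai(w),\,w^{-1/4}\Ai'(w)\bigr)
=(1,-1)+\cO(|w|^{-3/2}).
\]
Hence $\mb S=\I+\cO(|w|^{-3/2})$ on closed subsectors of
$-\frac\pi3<\arg w<\pi$, and likewise $\tilde{\mb S}$ on closed subsectors of
$\frac\pi3<\arg w<\frac{5\pi}3$. Cauchy's estimate completes (a).

For $\re w\ge0$, part (b) follows from (a). For $\re w\le0$ it follows from (a),
\eqref{eq:split} and \eqref{eq:sign}.

For $|w|\ge1$, part (c) follows from (b) by Cauchy's estimate on the disc of
radius $\frac12\im w$ about $w$. For $|w|\le1$ the definition gives
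$|\mb S^{-1}|\le C|w|^{-1/4}$ and $|\mb S'|\le C|w|^{-5/4}$, and
$|w|^{-3/2}\le|w|^{1/2}(\im w)^{-2}$.
\end{proof}

\subsection{Three admissible pieces}
Let $\gamma:=(z-\beta)^{1/4}(z-\alpha)^{-1/4}$ and
\begin{equation}\label{eq:N}
\mb N(z):=\mb U^{-1}\gamma^{-\sigma_3}\mb U
=\frac12\begin{pmatrix}\gamma^{-1}+\gamma&\gamma^{-1}-\gamma\\
\gamma^{-1}-\gamma&\gamma^{-1}+\gamma\end{pmatrix}
=\frac a2\begin{pmatrix}e^{-i\varphi/2}&-ie^{i\varphi/2}\\
-ie^{i\varphi/2}&e^{-i\varphi/2}\end{pmatrix}.
\end{equation}
Then $\det\mb N=1$, $|\mb N^{\pm1}|\le C(1+d^{-1/4})$, and $\mb N$ is real on
$\R\setminus[\alpha,\beta]$. The matrix belonging to the reflected field is
$\mb N^\vee$.

\emph{The piece at $\beta$.} On $R_\beta$ put $\mb S_\beta(z):=\mb S(\zeta)$. The
matrix
\[
\mb H(z):=\mb N(z)\mb U^{-1}(z-\beta)^{\sigma_3/4}
=\mb U^{-1}(z-\alpha)^{\sigma_3/4}
\]
is analytic on $R_\beta$ and real on the axis, and
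\begin{equation}\label{eq:NS}
\mb N(z)\mb S(w)=2\sqrt\pi\,\mb H(z)\Bigl(\frac w{z-\beta}\Bigr)^{\sigma_3/4}
\begin{pmatrix}\Ai(w)&-if_+(w)\\ \Ai'(w)&-if_+'(w)\end{pmatrix}
e^{\frac23w^{3/2}\sigma_3}.
\end{equation}
By Lemma~\ref{lem:Xi}, $\zeta/(z-\beta)$ is continuous and nonzero on $R_\beta$
and positive on the axis. So $\mb N\mb S_\beta$ is continuous, even at $\beta$.
It is admissible, because on the axis $\frac23\zeta^{3/2}=n\Phi/2$ and
$(\Ai,-if_+)\mb J=(\Ai,\frac12\Bi)$.

\emph{The piece at $\alpha$.} Carry out the same construction for $Q(-x)$ and
apply $\vee$. This gives a matrix $\mb S_\alpha$ on
$R_\alpha:=[\alpha-2\epsilon,m+\epsilon]\times[0,\epsilon]$ with the
corresponding properties.

\emph{The outer piece.} Let $\eta:\R\to[0,1]$ be smooth, zero near
$[\alpha,\beta]$, and equal to $1$ outside $(\alpha-\epsilon,\beta+\epsilon)$.
Put
\[
\mb S_0:=\begin{pmatrix}1&q\\0&1\end{pmatrix},\qquad
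q(z):=\frac1{2\pi}\int_\R\frac{\eta(s)e^{-n\phi(s)}}{z-s}\,ds.
\]
Where $\eta=1$ we have $\im q=-\frac12e^{-n\phi}$ and $\theta\in\{0,2\pi\}$, so
$\mb N\mb S_0$ is admissible there. Since $\phi\ge k$ on the support of $\eta$
and $e^{-\phi}$ is integrable, the $L^1$ norm and the local Lipschitz norms of
$\eta e^{-n\phi}$ are exponentially small. Hence so is $q$, uniformly on bounded
sets.

\subsection{Gluing}
Choose smooth real functions $\chi_\alpha$ and $\chi_\beta$ on $\R$, supported in
$(\alpha-2\epsilon,m]$ and $(m-\epsilon,\beta+2\epsilon)$ respectively, whose sum
is $1$ on $[\alpha-\epsilon,\beta+\epsilon]$. Extend each of them by
\[
\chi_j(z):=(\chi_j(x)+iy\chi_j'(x))\,\chi_*(y),
\]
where $\chi_*$ is smooth, equals $1$ for $y\le\epsilon/2$, and vanishes for
$y\ge3\epsilon/4$. Put $\chi_0:=1-\chi_\alpha-\chi_\beta$. All three functions
satisfy $|\dbar\chi_j|\le Cy$. Our approximation is
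\[
\mb D:=\mb N\mb T,\qquad
\mb T:=\chi_\alpha\mb S_\alpha+\chi_\beta\mb S_\beta+\chi_0\mb S_0.
\]
It is continuous for $y\ge0$ and of class $C^1$ for $y>0$. By linearity it is
admissible on all of $\R$.

\begin{lemma}\label{lem:W}
For large $n$ the matrix $\mb D$ is invertible everywhere. The matrix
$\mb W:=(\dbar\mb D)\mb D^{-1}$ vanishes outside $R_\alpha\cup R_\beta$, and
$|\mb W|\le Cn^{-1}d_n^{-1}y^{-1/2}$.
\end{lemma}
\begin{proof}
Outside the two rectangles $\mb D=\mb N\mb S_0$ is analytic with determinant $1$.
Inside them $\mb W=\mb N(\dbar\mb T)\mb T^{-1}\mb N^{-1}$ and
$|\mb N||\mb N^{-1}|\le Cd^{-1/2}$. We have
$\dbar\mb S_\beta=n^{2/3}\mb S'(\zeta)\dbar\Xi$, so Lemmas~\ref{lem:Xi}
and~\ref{lem:airy}(c) give
\begin{equation}\label{eq:key}
|\dbar\mb S_\beta|\,|\mb S_\beta^{-1}|
\le Cn^{2/3}y^{3/2}\,\frac{(n^{2/3}d)^{1/2}}{n^{2/3}d_n\,(n^{2/3}y)^2}
=\frac{Cd^{1/2}}{nd_ny^{1/2}}.
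\end{equation}
The same holds for $\mb S_\alpha$. This proves the lemma for $d\le\epsilon/2$,
where $\mb T$ equals $\mb S_\alpha$ or $\mb S_\beta$.

In the rest of the rectangles $|\zeta|\ge kn^{2/3}$. By Lemma~\ref{lem:airy}(b),
each $\mb S_j$ is within $\cO(n^{-1})$ of a bounded lower triangular matrix with
unit diagonal. Since $\sum\chi_j=1$, so is $\mb T$, and hence $\mb T^{-1}$ is
bounded. The same lemma gives $|\mb S_j-\I|\le C/(ny)$. Using
$\sum\dbar\chi_j=0$ and \eqref{eq:key}, we find
\[
\dbar\mb T=\sum_j\chi_j\,\dbar\mb S_j+\sum_j(\mb S_j-\I)\,\dbar\chi_j
=\cO(n^{-1}y^{-1/2}).\qedhere
\]
\end{proof}

\section{The $\dbar$ Equation and the Error Estimate}\label{sec:dbar}
\begin{theorem}\label{thm:E}
For large $n$ the matrix $\mb E:=\mb B\mb D^{-1}$ satisfies
\[
|\mb E(z)-\I|\le\frac{C}{n\,d_n^{1/2}}\le Cn^{-2/3},\qquad\im z\ge0,
\]
and $|\mb E(z)-\I|\le C/(n|z|)$ for large $z$.
\end{theorem}
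\begin{proof}
The matrix $\mb E$ is continuous for $y\ge0$ and real on $\R$. So
$\mb E(\bar z):=\overline{\mb E(z)}$ extends it continuously to $\C$. In $\C_+$
it satisfies $\dbar\mb E=-\mb E\mb W$. By Morera's theorem it is analytic outside
a bounded set.

We check that $\mb E\to\I$ at infinity, with $n$ fixed. For large $z$ the
definitions give $|\mb E|\le C_n(1+|z|^n/|y|)$. The sub-mean value inequality for
$|E_{jl}|^{1/2}$ on discs of radius $1$ improves this to $|\mb E|\le C_n|z|^n$,
so $\mb E$ has at most a pole at infinity. By \eqref{eq:Binf}, $\mb E\to\I$ along
the imaginary axis. Thus there is no pole, $\mb E(\infty)=\I$, and
$M:=\sup|\mb E|$ is finite.

Since $\mb E$ is continuous across $\R$ and $\mb W$ is integrable, the
Cauchy-Pompeiu formula applies:
\[
\mb E(z)-\I=\frac1\pi\iint_\C\frac{\dbar\mb E(s)}{z-s}\,dA(s).
\]
Let $dA_*:=|\im s|^{-1/2}dA$. By Lemma~\ref{lem:W},
\begin{equation}\label{eq:CP}
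|\mb E(z)-\I|\le\frac{CM}n\sum_{x_0\in\{\alpha,\beta\}}
\iint\frac{dA_*(s)}{(|s-x_0|+n^{-2/3})\,|s-z|},
\end{equation}
where the integrals run over a fixed bounded set.

Put $\rho:=|z-x_0|+n^{-2/3}$. The two factors in the denominator add up to at
least $\rho$. So the integrand is at most $F(|s-x_0|)+F(|s-z|)$, where
$F(\tau):=1/(\tau\max(\tau,\rho/2))$. Any disc of radius $\tau$ has
$A_*$-measure at most $C\tau^{3/2}$. Summing over dyadic annuli shows that each
of the two terms has integral at most $C\rho^{-1/2}$. Hence
\[
|\mb E(z)-\I|\le CMn^{-1}d_n^{-1/2}\le CMn^{-2/3}.
\]
In particular $M\le1+CMn^{-2/3}$, so $M\le2$ for large $n$. This proves the first
bound. The second follows from \eqref{eq:CP}, because $|s-x_0|^{-1}$ is locally
$A_*$-integrable.
\end{proof}

For $\delta\le\epsilon/2$ we have $\mb T=\mb S_\beta$ on
$[m,\beta+\delta]\times[0,\delta]$. There Theorem~\ref{thm:E} gives one formula
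covering both the bulk and the edge:
\begin{equation}\label{eq:master}
\mb b(z)=\bigl(\I+\cO(n^{-1}d_n^{-1/2})\bigr)\,\mb N(z)\,\mb S(\zeta)\,\mb e_1.
\end{equation}

\section{Large-$n$ Asymptotics for the Orthogonal Polynomials}\label{sec:asymp}
\subsection{The leading coefficients and the exterior}
For large $z$ we have $\mb B=\mb E\mb N\mb S_0$. Along the imaginary axis
$zN_{12}$ and $zN_{21}$ tend to $(\beta-\alpha)/4$, while $zq$ has an
exponentially small limit and $z(\mb E-\I)=\cO(n^{-1})$. Comparison with
\eqref{eq:Binf} proves part~1 of Theorem~\ref{thm:main}.

The function $\Xi$ takes values in $(-\infty,0]$ only on the support. So at
distance at least $\delta$ from the support, Lemma~\ref{lem:airy}(b) gives
$\mb T\mb e_1=\mb e_1+\cO(n^{-1})$. With \eqref{eq:N} this proves the last
sentence of part~2.

\subsection{Asymptotics in the bulk}
Let $\Omega':=\Omega\cap\{x\ge m-\epsilon\}$. For small $\delta$,
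Lemma~\ref{lem:Xi} shows that $\re\Xi\le0$ on $\Omega'$. Put
$\Theta_*:=\frac43(-\Xi)^{3/2}$, so that $\frac43\zeta^{3/2}=-in\Theta_*$. By
Lemma~\ref{lem:Xi} and \eqref{eq:sign}, $\Theta_*$ equals $\theta$ on the axis and
satisfies \eqref{eq:ext} on $\Omega'$; indeed $\im\Theta_*\le-kd^{1/2}y$. For
$z\in\Omega$ with $x\ge m$, \eqref{eq:split} turns \eqref{eq:master} into
\begin{equation}\label{eq:master2}
\mb b=\bigl(\I+\cO(n^{-1}d_n^{-1/2})\bigr)\,\mb N\,\tilde{\mb S}(\zeta)
\begin{pmatrix}1\\ie^{-in\Theta_*}\end{pmatrix}.
\end{equation}
The next lemma is needed only because Theorem~\ref{thm:main} allows an arbitrary
extension. It is the sole source of the logarithm in $\Delta_n$.

\begin{lemma}\label{lem:Theta}
For $z\in\Omega$ with $x\ge m$ we have
$|e^{-in\Theta}-e^{-in\Theta_*}|\le Cd^{1/2}\Delta_n$.
\end{lemma}
\begin{proof}
Fix $z$ with $y>0$, and consider on $\Omega'$ the continuous function
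\[
F(s):=\frac{\Theta(s)-\Theta_*(s)}{(\beta-s)^{1/2}(s-\bar z)^2}.
\]
It vanishes on the real side of $\Omega'$. It is $\cO(1)$ on the slanted side, by
\eqref{eq:ext} and $|s-\bar z|\ge\im s$. It is $\cO(1)$ on the other two sides,
where $|s-\bar z|\ge\delta$. Moreover $|\dbar F(s)|\le C/|s-\bar z|$. Since
$\bar z$ is at distance at least $y$ from $\Omega'$, the Cauchy transform of
$\dbar F$ over $\Omega'$ is $\cO(\log(2/y))$ on $\Omega'$. Subtracting it from $F$
leaves an analytic function, so the maximum principle gives
$|F(z)|\le C\log(2/y)$. Thus
\[
|e^{-in\Theta}-e^{-in\Theta_*}|\le n|\Theta-\Theta_*|e^{-kny^{3/2}}
\le Cd^{1/2}\,ny^2\log(2/y)\,e^{-kny^{3/2}}\le Cd^{1/2}\Delta_n.\qedhere
\]
\end{proof}

In the bulk, $\mb N^{\pm1}$ are bounded and
$\tilde{\mb S}(\zeta)=\I+\cO(n^{-1})$. So \eqref{eq:master2} and
Lemma~\ref{lem:Theta} give
\begin{equation}\label{eq:bulkN}
\mb b=(\I+\cO(\Delta_n))\,\mb N\begin{pmatrix}1\\ie^{-in\Theta}\end{pmatrix},
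\end{equation}
which is \eqref{eq:bulk} by \eqref{eq:N}. Here also
$\Theta_*=\theta(x)+iy\theta'(x)+\cO(y^2)$, and both $\Theta_*$ and
$\theta+iy\theta'$ have imaginary part at most $-ky$. Replacing the first by the
second therefore costs only $Cny^2e^{-kny}=\cO(n^{-1})$. Reflection covers
$x\le m$, and part~2 is proved.

\subsection{Asymptotics at the edge}
It remains to replace $\zeta$ by its linearization $t$. Fix $z\ne\beta$ in the
region of part~3. Let $\mb G(w)$ denote $\mb N(z)\mb S(w)$ in the sector of
\eqref{eq:edge1}, and $\mb N(z)\tilde{\mb S}(w)$ in the sector of
\eqref{eq:edge2}.

By Lemma~\ref{lem:Xi}, $|\zeta-t|\le Cd|t|$. So for small $\delta$ the segment
from $\zeta$ to $t$ stays in the relevant sector of Lemma~\ref{lem:airy}(a), and
$|w|\asymp n^{2/3}d$ on it. On this segment
\[
|\mb G|\le Cd_n^{-1/4},\qquad|\mb G'|\le Cd_n^{-1/4}|w|^{-1}(1+|w|)^{-3/2}.
\]
For $|w|\ge1$ this follows from Lemma~\ref{lem:airy}(a). For $|w|\le1$ it follows
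from \eqref{eq:NS} and its analogue for $\tilde{\mb S}$, since then
$|w/(z-\beta)|\asymp n^{2/3}\asymp d_n^{-1}$.

Because $\det\mb G=1$, we also have $|\mb G\mb x|\ge kd_n^{1/4}|\mb x|$ for every
vector $\mb x$. Replacing $\zeta$ by $t$ in \eqref{eq:master} or
\eqref{eq:master2} thus causes a relative error of at most
\[
Cd_n^{-1/2}\,d\,(n^{2/3}d_n)^{-3/2}\le\frac C{nd_n}\le Cn^{-1/3}.
\]
By Lemma~\ref{lem:Theta}, replacing $\Theta_*$ by $\Theta$ in \eqref{eq:master2}
causes a relative error of at most $Cd_n^{-1/2}d^{1/2}\Delta_n\le C\Delta_n$.
Finally,
$2\sqrt\pi\,\mb H(z)(\lambda n)^{\sigma_3/6}(f(t),f'(t))^{\mathsf T}=\mb v[f]$.
So by \eqref{eq:NS} the resulting leading terms are those of \eqref{eq:edge1} and
\eqref{eq:edge2}. This proves part~3.

\section{Asymptotics for the Derivative and Applications to Random Matrices}
\label{sec:deriv}
\subsection{Local asymptotics and derivatives}
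For $z$ near $x_0$ with $y\ge0$, we claim that
\begin{equation}\label{eq:gloc}
Q_{x_0}(z)+\ell-2g(z)=\cO(|z-x_0|^2)+\begin{cases}
-i\theta(x_0)-i\theta'(x_0)(z-x_0),&\alpha+\delta\le x_0\le\beta-\delta,\\
\frac43\lambda(z-\beta)^{3/2},&x_0=\beta.\end{cases}
\end{equation}
For real $z$ this follows from Lemma~\ref{lem:xi} and \eqref{eq:h}. The remainder
is analytic in a half-disc about $x_0$ and continuous on its closure. Divide it by
$(z-x_0+i\tau)^2$, apply the maximum principle, and let $\tau\downarrow0$. This
proves the claim.

Now $\mb u_{x_0}=e^{-n(Q_{x_0}+\ell-2g)/2}\mb b$. In the bulk, use
\eqref{eq:bulkN} with the extension $\theta+iy\theta'$, for which the error is
$\cO(n^{-1})$, and with $\delta/2$ in place of $\delta$. For bounded $s$ with
$\im s\ge0$ this gives
\begin{equation}\label{eq:ubulk}
\mb u_x(x+s/n)=\mb N(x)\begin{pmatrix}e^{i\vartheta}\\ie^{-i\vartheta}\end{pmatrix}
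+\cO(n^{-1}),\qquad\vartheta:=\tfrac12(n\theta(x)+\theta'(x)s).
\end{equation}

At the edge, let $t$ be bounded with $\im t\ge0$. Then
$\zeta=t(1+\cO(n^{-2/3}))$ and
$\mb E(z)\mb H(z)=\mb H(\beta)(\I+\cO(n^{-2/3}))$. Conjugation by
$(\lambda n)^{\sigma_3/6}$ enlarges the last error to $\cO(n^{-1/3})$. So
\eqref{eq:NS} and \eqref{eq:gloc} give
\begin{equation}\label{eq:uedge}
\mb u_\beta(\beta+(\lambda n)^{-2/3}t)=2\sqrt\pi\,\mb H(\beta)
(\lambda n)^{\sigma_3/6}
\left[\begin{pmatrix}\Ai(t)\\\Ai'(t)\end{pmatrix}+\cO(n^{-1/3})\right].
\end{equation}

In both formulae the left side and the leading term are entire and real on the
axis. Hence the formulae hold for all bounded complex $s$ and $t$. Inserting the
values of $\mb N$ and $\mb H$ gives \eqref{eq:loc1} and \eqref{eq:loc2}. By
Cauchy's estimate these may be differentiated in $s$ and $t$ with the same errors.
The product rule applied to $\mb p=e^{nQ_{x_0}/2}\mb u_{x_0}$ then gives
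\eqref{eq:der1} and \eqref{eq:der2}; in \eqref{eq:der1} the terms containing $a'$
and $\varphi'$ are absorbed by the error. This completes the proof of
Theorem~\ref{thm:main}.

\subsection{The reproducing kernel}
By the Christoffel-Darboux formula, for $x$ and $x'$ within $\rho$ of $x_0$ and
$n\rho^2\le1$,
\[
K_n(x,x')=(1+\cO(n\rho^2))\,
\frac{\det(\mb u_{x_0}(x),\mb u_{x_0}(x'))}{2\pi(x-x')}.
\]
Recall that $\det\mb N=1$, $\det\mb H=\frac12$ and $\theta'=-2\pi\psi$. By
\eqref{eq:ubulk} and \eqref{eq:uedge}, the determinant equals
\[
2\sin(\pi\psi(x_0)(s-s'))+\cO(n^{-1})\qquad\text{or}\qquad
2\pi(\Ai(t)\Ai'(t')-\Ai'(t)\Ai(t'))+\cO(n^{-1/3}).
\]
The error terms are entire in both variables and vanish on the diagonal. By
Cauchy's estimate they keep their size when divided by $s-s'$ or $t-t'$. This
proves Theorem~\ref{thm:univ} for $G=0$.

\appendix
\section*{Appendix: Several Intervals and Varying $c$}
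\subsection*{Several intervals}
To prove Theorem~\ref{thm:univ} for $G>0$ we quote the solution of the usual model
problem \cite{DKMVZ}, \cite[Sections 3--4]{KM}. It involves only the endpoints and
the constant values of $\theta$ in the gaps. There is a unique matrix $\mb M$,
analytic off $[\alpha_1,\beta_{G+1}]$, with $\mb M=\I+\cO(1/z)$ at infinity, with
at most inverse fourth-root singularities at the endpoints, and with
\[
\mb M_+=\mb M_-\begin{pmatrix}0&1\\-1&0\end{pmatrix}\ \text{on the support},
\qquad\mb M_+=\mb M_-e^{-in\theta\sigma_3}\ \text{in the gaps}.
\]
It has determinant $1$ and is bounded away from the endpoints, uniformly in $n$.

Put $\mb N:=\operatorname{diag}(1,i)\,\mb M\operatorname{diag}(1,-i)$. By
uniqueness, $\mb N(\bar z)=\overline{\mb N(z)}$, and $\mb N^\vee$ belongs to the
reflected field. With
$\sigma_1:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, the jumps
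become
\begin{equation}\label{eq:Nreal}
\mb N=-i\overline{\mb N}\sigma_1\ \text{on the support},\qquad
\mb Ne^{in\theta\sigma_3/2}\ \text{is real off the support}.
\end{equation}

Let $[\alpha,\beta]$ now denote any one of the intervals. Take
$r:=\prod_j(z-\alpha_j)^{1/2}(z-\beta_j)^{1/2}$, integrate over the whole support
in \eqref{eq:gprime}, and let $h_1:=rh/(x-\beta)^{1/2}$. The proof of
Lemma~\ref{lem:xi}, with $|\nu|$ in the estimate, then gives
$\Phi=\frac43\xi^{3/2}-i\theta(\beta)$. Put
\[
\mb C:=e^{in\theta(\beta)\sigma_3/2},\qquad
\mb S_\beta:=\mb C\mb S(\zeta)\mb C^{-1},\qquad
\mb H:=\mb N\mb C\mb U^{-1}(z-\beta)^{\sigma_3/4}.
\]
By \eqref{eq:Nreal} and $\sigma_1\mb U^{-1}=\mb U^{-1}\sigma_3$, the matrix
$\mb H$ is real on both sides of $\beta$. So it continues analytically to a
punctured disc. It is $\cO(|z-\beta|^{-1/2})$, so the singularity is removable,
and by the maximum principle $\mb H$ is bounded there uniformly in $n$. Hence
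$|\mb N^{\pm1}|\le Cd^{-1/4}$ near $\beta$. Formula \eqref{eq:NS} holds with
$\mb N\mb C$ in place of $\mb N$, and shows that $\mb N\mb S_\beta$ is admissible.
Left endpoints are again handled by reflection.

Let $\eta$ vanish near the whole support and equal $1$ outside its
$\epsilon$-neighborhood. In a bounded gap that begins at $\beta$, use the further
piece $\mb C\mb S_0\mb C^{-1}$. Its product with $\mb N$ is admissible where
$\eta=1$ in that gap, by \eqref{eq:Nreal}. Choose the cut-offs of the endpoint and
gap pieces so that they add up to $1$ on
$[\alpha_1-\epsilon,\beta_{G+1}+\epsilon]$.

Conjugation by the diagonal unitary matrix $\mb C$ affects none of our estimates,
so Lemma~\ref{lem:W} and Theorem~\ref{thm:E} hold with the same proofs. Add
$\theta(\beta)$ to $\Theta_*$, and add $-i\theta(\beta)$ to the second case of
\eqref{eq:gloc}. Then \eqref{eq:ubulk} and \eqref{eq:uedge} follow as before, and
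the leading term of \eqref{eq:ubulk} is real by \eqref{eq:Nreal}. The computation
of the kernel used only these two formulae and the values of $\det\mb N$ and
$\det\mb H$. This completes the proof of Theorem~\ref{thm:univ}.

\subsection*{Varying $c$}
Suppose that Conditions 0--3 hold at $c_0$ and that $c=N/n\to c_0$. Then
Theorem~\ref{thm:main} remains true, with all quantities evaluated at $c=N/n$ and
with uniform constants assumed in \eqref{eq:ext}.

To see this, note that \eqref{eq:gprime} is consistent with $g'(z)\sim1/z$ exactly
when $\int Q'\,d\nu=0$ and $\int sQ'(s)\,d\nu=2$. These equations say that
$(\alpha,\beta)$ is a critical point of the Mhaskar-Saff functional
$\int Q\,d\nu-2\log(\beta-\alpha)$; compare \cite{ST}. Substituting
$s=m+\frac12(\beta-\alpha)\tau$ and integrating by parts shows that the Hessian
there is $\frac12\operatorname{diag}(h(\alpha),h(\beta))$, which is invertible by
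Condition~2. So the critical point continues to $c$ near $c_0$, and $h$ stays
positive near $[\alpha,\beta]$.

The probability density $|r|h/(2\pi)$ then has $\phi=0$ on $[\alpha,\beta]$. It
has $\phi>0$ just outside this interval by \eqref{eq:h}, and farther away by
continuity and the growth of $V$. It is therefore the equilibrium density. The
bounds on $\xi$, $1/\xi'$ and $\phi$ used above are uniform for $c$ near $c_0$,
and hence so are all our estimates.

\end{document}
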